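# On Testing Metrics with Adaptive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing whether an $n\times n$ matrix is a metric or is $\epsilon$-far from every metric. We prove that a tester that touches $s$ points and reads $q$ entries must satisfy
$$s\cdot q=\Omega\left(\frac{n}{\epsilon\log^2 n}\right),$$
even if it is adaptive and has two-sided error. For constant $\epsilon$ this bound on the product is optimal up to the logarithmic factor. In particular, among testers that touch the nearly optimal number $n^{1/3+o(1)}$ of points, adaptivity cannot improve the exponent in the $O(n^{2/3})$ query bound of Bao, Kannan and Waingarten (SODA 2025). For unrestricted testers we obtain a lower bound of $\Omega(\sqrt{n/\epsilon}/\log n)$ queries.

The same construction applies to testing triangle-freeness in general graphs. For average degree $n^{1-o(1)}$, it raises the $n^{1/3}$ lower bound of Alon, Kaufman, Krivelevich and Ron to $n^{1/2-o(1)}$.

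The main difficulty is that an adaptive tester can learn the hidden labels of its points and then compute where a violation lies. We prevent this by giving each point many independent labels, of which a single query involves only one.

## 1 Introduction

Many algorithms for clustering, routing and similarity search assume that their input distances obey the triangle inequality. It is natural to ask how many distances must be read to check this assumption approximately.

Parnas and Ron [PR03] showed that for tree metrics and ultrametrics the answer does not depend on the number of points. Bao, Kannan and Waingarten [BKW25] (henceforth BKW) took up general metrics. They gave a tester with $O(n^{2/3}/\epsilon^{4/3})$ queries, and a lower bound of $\Omega(n^{2/3})$ for non-adaptive one-sided testers when $\epsilon=n^{-o(1)}$. This leaves the question of what adaptive testers can do.

The model is as follows. The input is a symmetric $n\times n$ matrix $D$ with zero diagonal and positive entries elsewhere. It is *$\epsilon$-far* if it differs from every metric in at least $\epsilon n^2$ entries. An *$\epsilon$-tester* accepts each metric, and rejects each $\epsilon$-far input, with probability at least $2/3$. Following BKW, we consider two worst-case measures:

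1. The *query complexity* is the number of entries read.
2. The *sample complexity* is the number of distinct points that index those entries. We say that these points are *touched*.

A tester may choose both the points and the entries adaptively. We determine the optimal product of the two measures for constant $\epsilon$, up to a factor of $O(\log^2 n)$.

### 1.1 Results

**Theorem 1.** *Let $n$ be sufficiently large and let $1/n\le\epsilon\le 1/120$. Every $\epsilon$-tester for metrics with sample complexity at most $s$ and query complexity at most $q$ satisfies*
$$s\cdot q=\Omega\left(\frac{n}{\epsilon\log^2 n}\right).$$
*This holds for adaptive testers with two-sided error, even if all distances are promised to be integers between $9n^2$ and $21n^2$.*

A query touches at most two points, so we may take $s=2q$.

**Corollary 2.** *In the same range of parameters, every $\epsilon$-tester for metrics makes $\Omega(\sqrt{n/\epsilon}/\log n)$ queries.*

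To the best of our knowledge, no adaptive lower bound with exponent above $1/3$ was known for constant $\epsilon$.

For constant $\epsilon$, it suffices to sample $O(n^{1/3})$ points and read all distances among them. We do not claim this upper bound as new, and we derive it from a lemma of BKW in Section 4 for completeness. Combining it with Theorem 1, and using $q\le s^2$, gives the following.

**Corollary 3.** *Fix $\epsilon\le 1/120$. The optimal product of sample complexity and query complexity is $\widetilde\Theta(n)$, and the optimal sample complexity is $\widetilde\Theta(n^{1/3})$. Every tester with sample complexity $n^{1/3+o(1)}$, adaptive or not, makes at least $n^{2/3-o(1)}$ queries.*

This settles the exponent for testers of nearly optimal sample complexity. We do not determine the query complexity of testers that may touch many more points. For constant $\epsilon$ it remains between $\Omega(\sqrt n/\log n)$ and $O(n^{2/3})$.

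Our second theorem concerns the general graph model, which allows degree, neighbor and pair queries. A graph is $\epsilon$-far from triangle-free if at least an $\epsilon$ fraction of its edges must be deleted to destroy all triangles.

**Theorem 4.** *There is a constant $C$ such that the following holds whenever $C\le d\le n/2^{C\sqrt{\log n}}$. Testing triangle-freeness with $\epsilon=1/3$, on $n$-vertex graphs of known average degree between $d/2$ and $2d$, requires at least*
$$\sqrt d\,\big/\,2^{C\sqrt{\log d}}$$
*queries. This holds for adaptive testers with two-sided error.*

For $d\ge n^{2/3}$, the lower bound of Alon et al. [AKKR08] has exponent $1/3$. Theorem 4 improves that exponent whenever $d\ge n^{2/3+\Omega(1)}$, and reaches $n^{1/2-o(1)}$ at $d=n^{1-o(1)}$.

### 1.2 Main ideas and techniques

Assume in this overview that $\epsilon$ is constant.

**The starting point: hiding an equation in the distances.** Split the points into three parts and give each point a hidden integer label. The square $(a+b+c)^2$ is a sum of three terms, each depending on only two of $a,b,c$. We can therefore choose distances so that the slack in the triangle inequality, for three points with labels $a,b,c$, is exactly this square. Triples with $a+b+c=0$ have no slack, and a small perturbation turns many of them into violations. With $\Theta(n)$ labels there are $\Theta(n^2)$ such triples, no two of which share a pair.

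**Why one label per point is not enough.** Suppose that a tester can learn a point's label with a few queries. It learns $O(n^{1/3})$ labels, finds three that sum to zero without reading anything more, and checks that triple. Thus $q$ queries let it examine about $q^3$ triples.

**Coarse labels and fine labels.** We use the equation twice. Each point first receives one of $N\approx s$ *coarse* labels, which divides each part into classes of size $k\approx n/s$. Three classes whose labels sum to zero form a *block*. Triples outside the blocks have large slack. Inside a block we repeat the construction at a smaller scale, using $k$ *fine* labels.

Two points from different parts lie together in at most one block. Hence the fine labels can be chosen independently in every block without creating conflicts. A point then has $\Theta(N)$ unrelated fine labels, and a query involves at most one of them.

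Since the tester touches only $s$ points, with good probability it touches $O(\log n)$ points of each class. A newly learned fine label can then be combined with only $O(\log^2 n)$ known pairs, each of which completes the equation with probability $O(1/k)$. So $q$ queries examine $O(q\log^2 n)$ relevant triples rather than $q^3$, and the tester needs $q=\Omega(k/\log^2 n)$.

**Two-sided error.** We perturb each distance between different parts by one bit. The two hard distributions differ only in the parity of the three bits on triples that have no slack. A tester that reads at most two pairs from each such triple cannot detect the difference.

### 1.3 Related work

Tan and Teske [TT26, Theorem 6.12] prove lower bounds for non-adaptive and adaptive two-sided metric testers, for $\epsilon\le1/80$. The tester that reads all pairs in a random set of points is analyzed in [MRT26]. A general way to obtain adaptive lower bounds is to simulate a $q$-query tester by reading all pairs among $2q$ random points, as in [GT03]. For constant $\epsilon$, this method cannot give more than $n^{1/3}$.

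Triangle-freeness in general graphs was first studied in [AKKR08], whose upper bound for $d=n^{1-o(1)}$ is $n^{2/3+o(1)}$. Rast [Ras06] and Gugelmann [Gug06] improved the upper and lower bounds, respectively, in some ranges of $d$. Gugelmann's bound is $\Omega(\min\{(nd)^{1/3},n/d\})$. Levi [Lev21] gave bounds in terms of arboricity.

Several of our ingredients are known. The use of convexity to enforce a linear equation goes back to Behrend [Beh46], and underlies the graphs of Ruzsa and Szemerédi [RS78]. Expanding a square into pairwise weights appears in work of Abboud, Lewi and Williams [ALW14]. Yoshida [Yos26] uses a real-valued analogue of Ruzsa–Szemerédi graphs for monotonicity testing. Fox and Zhao [FZ22] give each vertex a separate coordinate for every triangle through its class, in a lower bound for approximate homomorphisms. Our parity argument is a form of the standard passage from one-sided to two-sided lower bounds; see [AKKR08, Fei26]. Our contribution is the two-level construction with independent relabelings, together with the resulting trade-off for adaptive testers.

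## 2 Preliminaries

Logarithms are in base two. A triple of points is *violating* if one of its distances exceeds the sum of the other two.

We work with disjoint sets $V_1,V_2,V_3$, called *parts*, and write $V$ for their union. Indices of parts are taken modulo $3$. A *cross pair* consists of points from two different parts, and a *cross triple* has one point from each part.

A set of ordered triples is *linear* if any two distinct members agree in at most one coordinate. For odd $N$, let $I_N=\{-\frac{N-1}2,\dots,\frac{N-1}2\}$ and
$$\mathcal Z_N=\{(a,b,c)\in I_N^3: a+b+c=0\}.$$
This set is linear and has $(3N^2+1)/4$ members.

Let $\varphi(a,b)=a^2+2ab$. Then $|\varphi(a,b)|\le N^2$ for $a,b\in I_N$, and
$$\varphi(a,b)+\varphi(b,c)+\varphi(c,a)=(a+b+c)^2. \tag{1}$$

## 3 The lower bound

The construction takes the following parameters.

- A set $A$ of $N$ coarse labels, and a linear set $\mathcal S\subseteq A^3$.
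- A set $F$ of $k$ fine labels, and a linear set $\mathcal T\subseteq F^3$.
- A marking probability $\rho\in[0,1]$.

Each part has $r=Nk$ points. The parameters and the partition into parts are known to the tester.

### 3.1 Blocks and tight triples

**Definition 5 (Labels and blocks).** Choose a map $c:V\to A$ uniformly, subject to each label appearing exactly $k$ times in each part. The sets
$$V_{i,a}=\{v\in V_i:c(v)=a\}$$
are the *classes*. For $\sigma=(a_1,a_2,a_3)\in\mathcal S$, the *block* of $\sigma$ is
$$B_\sigma=V_{1,a_1}\cup V_{2,a_2}\cup V_{3,a_3}.$$
For each $\sigma\in\mathcal S$, choose a map $f_\sigma:B_\sigma\to F$ whose restriction to each of the three classes is a uniformly random bijection. Given $c$, all these bijections are independent.

**Definition 6 (Tight triples).** A cross triple $(v_1,v_2,v_3)$ is *tight* if it lies in a block $B_\sigma$ and
$$(f_\sigma(v_1),f_\sigma(v_2),f_\sigma(v_3))\in\mathcal T.$$

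**Claim 7.** *Every cross pair lies in at most one block and in at most one tight triple. There are exactly $|\mathcal S|\,|\mathcal T|$ tight triples.*

*Proof.* The coarse labels of a cross pair fix two coordinates of $\sigma$, and $\mathcal S$ is linear. If the pair lies in $B_\sigma$, its fine labels extend to at most one member of $\mathcal T$. That member determines the third point, since $f_\sigma$ is a bijection on each class. For the same reason, each block contains exactly $|\mathcal T|$ tight triples. ∎

**Definition 8 (The distribution $\mathcal D_\rho$).** Choose labels as in Definition 5, and *mark* each tight triple independently with probability $\rho$. Give every cross pair $uv$ a bit $b(uv)$ as follows.

- The three bits of an unmarked tight triple are uniform subject to having odd sum.
- The three bits of a marked tight triple are uniform subject to having even sum.
- The bit of any other cross pair is uniform.

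These choices are made independently. By Claim 7, they do not conflict.

We will give the tester more information than a matrix entry contains.

**Definition 9 (Views).** The *view* of a cross pair $uv$ consists of $c(u)$, $c(v)$ and $b(uv)$. If the pair lies in a block $B_\sigma$, the view also includes $f_\sigma(u)$ and $f_\sigma(v)$.

### 3.2 The hard inputs and the main lemmas

Here we define the matrices and state the two lemmas from which Theorem 1 follows. Their proofs appear in the next two subsections.

**Indistinguishability.** The first lemma holds for every choice of linear sets $\mathcal S$ and $\mathcal T$.

**Lemma 10.** *Let $L\ge\log(15N)$ be an integer, and suppose that $k\ge2L$. Consider an adaptive randomized algorithm that requests at most $q$ views and touches at most $N/4$ points. Its acceptance probabilities under $\mathcal D_0$ and $\mathcal D_\rho$ differ by at most*
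$$\frac1{10}+\frac{4\rho qL^2}{k}.$$

**The matrix.** Let $N$ and $k$ be odd, with $n/4\le r\le n/3$. Take $A=I_N$, $F=I_k$, $\mathcal S=\mathcal Z_N$ and $\mathcal T=\mathcal Z_k$. For $u\in V_i$ and $v\in V_{i+1}$, set
$$\psi(uv)=\begin{cases}\varphi(f_\sigma(u),f_\sigma(v))&\text{if } u,v\in B_\sigma,\\ 0&\text{if the pair lies in no block,}\end{cases}$$
and
$$w(uv)=4k^2\,\varphi(c(u),c(v))+\psi(uv)+b(uv).$$
Add $n-3r$ *dummy* points. For distinct points $u,v$, define
$$D(u,v)=\begin{cases}
10n^2+w(uv)&\text{if the pair joins } V_2 \text{ to } V_1\cup V_3,\\
20n^2+1-w(uv)&\text{if the pair joins } V_1 \text{ to } V_3,\\
10n^2&\text{if both points lie in the same part,}\\
20n^2&\text{if at least one point is a dummy.}
\end{cases}$$
Each entry is either fixed in advance or determined by the view of its pair.

**Lemma 11.** *Under $\mathcal D_0$, the matrix $D$ is always a metric. If $1/n\le\epsilon\le1/120$ and $\rho=120\epsilon$, then under $\mathcal D_\rho$ it is $\epsilon$-far with probability at least $1-4/n$. In both cases, all off-diagonal entries are integers in $[9n^2,21n^2]$.*

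Theorem 1 will follow by choosing $N$ slightly above $4s$, so that $k=\Theta(n/s)$.

### 3.3 The distributions are hard to distinguish

*Proof of Lemma 10.* By averaging, we may assume that the algorithm is deterministic. We may also assume that it never repeats a request.

**Coupling the bits.** Call a tight triple *completed* once all three of its pairs have been requested. Condition on all labels and marks. Any two bits of a tight triple are uniform and independent, whatever its parity. The bits can therefore be generated as the algorithm runs. A request that completes a tight triple receives the bit forced by the parity, and every other request receives a fresh fair coin.

Run two executions with the same labels, marks and coins. In the first, ignore the marks and always force odd parity. In the second, force even parity on marked triples. These executions have the distributions induced by $\mathcal D_0$ and $\mathcal D_\rho$, respectively. They agree unless the first execution completes a marked triple. It remains to bound the probability of this event, so we consider only the first execution from now on.

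**Drawing the labels on demand.** This execution can be generated by answering each request $uv$ as follows.

1. For each endpoint not previously touched, draw its coarse label without replacement from the urn of its part. Each urn initially holds $k$ copies of every label in $A$.
2. If the pair lies in a block $B_\sigma$, handle the endpoints one at a time. If an endpoint's value under $f_\sigma$ has not been drawn, choose it uniformly from the values not yet used by $f_\sigma$ on that class.
3. Generate the bit as above.

Steps 1 and 2 are the usual sequential generation of a balanced labeling and of independent bijections. In particular, the probability of the fine labels drawn so far depends on $c$ only through its values on touched points. Step 3 needs no undrawn labels: if all three pairs of a triple have been requested, their views determine whether it is tight.

**Few points of each class are touched.** Call the execution *crowded* once some class has more than $L$ touched points. Each urn always holds at least $r-N/4\ge r/2$ labels. Hence, given the past, a newly touched point joins any specified class with probability at most $k/(r/2)=2/N$.

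Take a union bound over the $3N$ classes and over the choices of $L+1$ draws. The execution becomes crowded with probability at most
$$3N\left(\frac N4\right)^{L+1}\left(\frac2N\right)^{L+1}=\frac{3N}{2^{L+1}}\le\frac1{10}. \tag{2}$$

**Few tight triples are exposed.** A tight triple in $B_\sigma$ becomes *exposed* when the last of its three values under $f_\sigma$ is drawn. Every completed triple is exposed. Let $Z$ count the triples that become exposed while the execution is not crowded.

Consider a draw of $f_\sigma(u)$ made while the execution is not crowded, and condition on the past. The value is uniform over at least $k-L\ge k/2$ possibilities. In each of the other two classes of $B_\sigma$, at most $L$ points have a drawn value under $f_\sigma$. They form at most $L^2$ cross pairs. Since $\mathcal T$ is linear, each such pair forms a tight triple with $u$ for at most one value of $f_\sigma(u)$.

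The draw therefore exposes at most $2L^2/k$ triples in expectation. There are at most $2q$ draws of fine labels, so
$$\mathbb E[Z]\le\frac{4qL^2}{k}. \tag{3}$$

The first execution does not use the marks. Given the labels and this execution, each tight triple is still marked with probability $\rho$. If a marked triple is completed, then either the execution becomes crowded or one of the triples counted by $Z$ is marked. By (2) and (3), this has probability at most $1/10+4\rho qL^2/k$. ∎

### 3.4 The violating triples

*Proof of Lemma 11.* For every cross pair,
$$|w(uv)|\le4k^2N^2+k^2+1\le6r^2\le\tfrac23n^2.$$
Call a pair *long* if it joins $V_1$ to $V_3$ or contains a dummy, and *short* otherwise. Short distances lie in $[9n^2,11n^2]$, and long distances lie in $[19n^2,21n^2]$. All of them are integers.

A triple with no long pair is not violating, since $11\le9+9$. A triple with at least two long pairs is not violating, since $21\le19+9$. A triple with exactly one long pair must be a cross triple $(v_1,v_2,v_3)$. Its only inequality that can fail is
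$$D(v_1,v_3)\le D(v_1,v_2)+D(v_2,v_3).$$
This inequality is equivalent to $W\ge1$, where
$$W=w(v_1v_2)+w(v_2v_3)+w(v_3v_1).$$
By (1),
$$W=4k^2\Big(\sum_i c(v_i)\Big)^2+\sum_i\psi(v_iv_{i+1})+\sum_i b(v_iv_{i+1}).$$

If the coarse labels do not sum to zero, then $W\ge4k^2-3k^2\ge1$. Otherwise all three pairs lie in the same block $B_\sigma$, and a second application of (1) gives
$$W=\Big(\sum_i f_\sigma(v_i)\Big)^2+\sum_i b(v_iv_{i+1}).$$
Thus the violating triples are exactly the tight triples whose three bits are zero. Under $\mathcal D_0$ every tight triple has odd parity, so $D$ is a metric.

Under $\mathcal D_\rho$, given the labels, each tight triple is violating independently with probability $\rho/4$. By Claim 7, the number $X$ of violating triples is binomial with mean
$$\mu=\frac\rho4\,|\mathcal Z_N|\,|\mathcal Z_k|\ \ge\ 30\epsilon\cdot\frac9{16}\cdot\frac{n^2}{16}\ \ge\ \epsilon n^2\ \ge\ n.$$
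Chebyshev's inequality gives $\Pr[X<\mu/2]\le4/\mu\le4/n$.

A metric must differ from $D$ on some pair of each violating triple. These triples share no pairs, and each pair accounts for two entries. Hence every metric differs from $D$ in at least $2X$ entries, which is at least $\epsilon n^2$ when $X\ge\mu/2$. ∎

### 3.5 Proof of Theorem 1

We may assume that $1\le s\le2q$, since replacing $s$ by $\min\{s,2q\}$ can only decrease the product. Let $L=\lceil\log(15n)\rceil$.

**The case $s>n/(40L)$.** Since $\epsilon\ge1/n$,
$$sq\ge\frac{s^2}2>\frac{n^2}{3200L^2}\ge\frac{n}{3200\,\epsilon L^2}.$$

**The case $s\le n/(40L)$.** Set $N=4s+1$, so that $N\le5s\le n/(8L)$. Let $k$ be the largest odd integer not exceeding $n/(3N)$. Since $n/N\ge8L\ge24$,
$$k\ge\frac n{3N}-2\ge\frac n{4N}\ge2L.$$
In particular $n/4\le Nk\le n/3$, so both lemmas apply. Set $\rho=120\epsilon$.

By Lemma 11, the tester accepts with probability at least $2/3$ under $\mathcal D_0$, and at most $1/3+4/n$ under $\mathcal D_\rho$. For large $n$ the difference exceeds $1/5$.

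The tester can be simulated with at most $q$ views, touching at most $s\le N/4$ points. Lemma 10 therefore gives
$$\frac1{10}<\frac{4\rho qL^2}{k}\le480\,\epsilon qL^2\cdot\frac{4N}{n}\le\frac{9600\,\epsilon\, sq\,L^2}{n}.$$
In both cases $sq\ge n/(96000\,\epsilon L^2)$. ∎

### 3.6 Triangle-freeness

We now apply Lemma 10 with different linear sets. We use Behrend's theorem [Beh46] in the following form. For every $h\ge2$ there are an odd integer $N\le h\cdot2^{O(\sqrt{\log h})}$ and a set $P\subseteq\{1,\dots,\lfloor N/3\rfloor\}$ of size $h$ in which $x+y=2z$ implies $x=y=z$.

*Proof of Theorem 4.* Let $h=\lceil\sqrt{d/2}\rceil$ and take $N$ and $P$ as above. Set $k=N$, $A=F=\mathbb Z_N$, and, as in [RS78],
$$\mathcal S=\mathcal T=\{(a,a+x,a+2x):a\in\mathbb Z_N,\ x\in P\}.$$
This set is linear because $N$ is odd.

It also has a closure property: if each of the three coordinate pairs of $(a_1,a_2,a_3)$ extends to a member of $\mathcal S$, then $(a_1,a_2,a_3)\in\mathcal S$. Indeed, we then have $a_2-a_1=x$, $a_3-a_2=y$ and $a_3-a_1=2z$ for some $x,y,z\in P$. Thus $x+y\equiv2z\pmod N$. Both sides lie between $2$ and $2N/3$, so they are equal as integers, and $x=y=z$.

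**The graphs.** Let $H$ be the graph on $V$ whose edges are the pairs contained in tight triples. Every point lies in $h$ blocks, and in $h$ tight triples of each. By Claim 7, $H$ is $2h^2$-regular.

Every triangle of $H$ is tight. The closure property for coarse labels places it in a single block, and the closure property for that block's fine labels then applies.

Define $G$ on $V\times\{0,1\}$ by joining $(u,i)$ to $(v,j)$ when $uv$ is an edge of $H$ and $i+j\equiv b(uv)\pmod2$. This graph is $2h^2$-regular and has $6N^2$ vertices. Every triangle of $G$ projects to a triangle of $H$. A tight triple lifts to a six-cycle if its parity is odd, and to two triangles if its parity is even.

It follows that $G$ is triangle-free under $\mathcal D_0$. Under $\mathcal D_1$ its edges are partitioned into triangles, so it is $1/3$-far from triangle-free.

If $C$ is large enough, then $6N^2\le n$ and $d\le2h^2\le2d$. The input consists of $\lfloor n/(6N^2)\rfloor$ identical copies of $G$, together with isolated vertices. The copies cover at least half of the vertices. Hence the average degree lies in $[d/2,2d]$, and it is the same under both distributions. Order every adjacency list uniformly at random.

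**The simulation.** Let $L=\lceil\log(15N)\rceil$. For large $C$ we have $N\ge2L$. Suppose that a tester makes
$$q\le\frac{h^2}{4800\,NL^2}$$
queries. Degrees are known in advance, and a pair query can be answered with at most one view.

To answer a new neighbor query at a non-isolated vertex $x$, draw uniform vertices from its copy of $G$, testing each for adjacency. Stop at the first neighbor that has not previously been returned for $x$. This reproduces the random ordering of the list. Since $q\le h^2$, each attempt succeeds with probability at least $h^2/(6N^2)$.

The expected number of views is thus at most $6qN^2/h^2$. Stop and reject if the simulation needs more than
$$Q=120qN^2/h^2\le N/(40L^2)$$
views. By Markov's inequality this happens with probability at most $1/20$. The acceptance probabilities under $\mathcal D_0$ and $\mathcal D_1$ therefore differ by at least $1/3-1/20>1/5$.

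However, the simulation touches at most $2Q\le N/4$ points. Lemma 10 bounds the difference by $1/10+4QL^2/N\le1/5$, a contradiction. Hence
$$q>\frac{h^2}{4800\,NL^2}\ge\frac{\sqrt d}{2^{O(\sqrt{\log d})}}.\qquad∎$$

## 4 A matching upper bound on the product

It remains to prove the upper bound used in Corollary 3. We use the following result.

**Lemma 12 ([BKW25], the CheckViolation lemma).** *Let $1/n<\epsilon<1$, and let $D$ be an $\epsilon$-far input on $n$ points. Suppose that at most $\epsilon n/4$ points lie in $\epsilon^{1/3}n^{4/3}/16$ or more violating triples. Then $O(n^{1/3}/\epsilon^{2/3})$ independent uniform points contain a violating triple with probability at least $5/6$.*

**Proposition 13.** *For every fixed $\epsilon\in(0,1)$ there is a non-adaptive one-sided $\epsilon$-tester with sample complexity $O(n^{1/3})$ and query complexity $O(n^{2/3})$.*

*Proof.* Let $\gamma$ be a sufficiently small constant multiple of $\epsilon^{4/3}$, let $K$ be sufficiently large in terms of $\epsilon$, and assume that $n$ is large.

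The tester takes two samples. The first includes each point independently with probability $p=Kn^{-2/3}$. It is discarded if its size exceeds $2pn$, which has probability $o(1)$. The second consists of $\lceil Kn^{1/3}\rceil$ independent uniform points. The tester reads all pairs within each sample, and rejects if it sees a violating triple.

Suppose that $D$ is $\epsilon$-far. Set $\Delta=\lceil n^{4/3}\rceil$. Let $\mathcal F$ be a maximal family of violating triples in which every point appears at most $\Delta$ times.

**The case $|\mathcal F|\ge\gamma n\Delta$.** Let $X$ count the members of $\mathcal F$ in the first sample. A given member shares a point with at most $3\Delta$ others, and a pair with at most $3n$ others. Therefore
$$\Pr[X=0]\le\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\frac1{|\mathcal F|p^3}+\frac{3\Delta}{|\mathcal F|p}+\frac{3n}{|\mathcal F|p^2}\le o(1)+\frac3{\gamma K^2}.$$
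For large $K$, the tester rejects with probability at least $2/3$.

**The case $|\mathcal F|<\gamma n\Delta$.** Call a point *heavy* if it lies in exactly $\Delta$ members of $\mathcal F$. There are fewer than $3\gamma n$ heavy points. Let $U$ be the set of remaining points.

The restriction of $D$ to $U$ is $(\epsilon/2)$-far. Otherwise we could repair it, and then place every heavy point at one large common distance from all other points. This would produce a metric by changing fewer than $(\epsilon/2+6\gamma)n^2\le\epsilon n^2$ entries.

By maximality, every violating triple inside $U$ belongs to $\mathcal F$. The number of points that lie in at least $(\epsilon/2)^{1/3}|U|^{4/3}/16$ such triples is thus $O(\gamma n/\epsilon^{1/3})$. By the choice of $\gamma$, this is at most $\epsilon|U|/8$. Hence Lemma 12 applies to $U$ with parameter $\epsilon/2$.

With probability $1-o(1)$, at least half of the second sample lies in $U$, and those points are independent and uniform in $U$. For large $K$, the tester rejects with probability at least $5/6-o(1)$. ∎
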